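\documentclass[reqno,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfW}{\mathsf{W}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Marked graph complexes of arbitrary genus via $\mathbf{FA}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carter and Ward decomposed the Payne--Willwacher marked graph complex in genus $2$ into cobar constructions of $\mathbf{FA}$-modules. We give such a model by decorated trees in every genus. It carries a twisting differential, which vanishes in genus $2$ and which we show cannot be omitted in any higher genus.

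As an application we determine, for all $g\geq 2$ and $n\geq 2g+11$, the degrees in which $\M_{g,n}$ has compactly supported cohomology of weight $11$. The group $\gr_{11}H_c^j(\M_{g,n})$ is non-zero if and only if $2g-2+n\leq j\leq 3g-3+n$.
\end{abstract}

\section{Introduction}

\subsection{Context}
Payne and Willwacher \cite{PW} introduced a complex $B(g,n,r)$ of graphs with $n$ legs, a distinguished vertex and at least $r$ markings. They proved that
\begin{equation}\label{eq:PW}
\gr_{11}H_c^j(\M_{g,n})\cong H^{j-22}(B(g,n,11))\otimes H^{11}(\overline{\M}_{1,11}),
\end{equation}
where the last factor has dimension $2$.

Trees are much easier to handle than graphs. A partition $\lambda$ determines an $\mathbf{FA}$-module $\sfC_\lambda$, whose cobar construction $\Omega(\sfC_\lambda)(n)$ is a complex of trees. Its cohomology $\Phi[n,\lambda]$ is one of the coefficients in Gadish and Hainaut's description of the cohomology of configuration spaces on a wedge of circles \cite{GH,CW}. The main theorem of Carter and Ward \cite{CW} is a quasi-isomorphism, for $r\geq 3$,
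\begin{equation}\label{eq:CW}
\Sigma^{r-2}B(2,n,r)\sim \Omega(\sfC_{(r-2,1)^\ast})(n)\oplus\bigoplus_{i\geq 1}\Sigma^{2i}\Omega(\sfC_{(1^{r-2})}\circ\sfC_{(1^{2i+1})})(n).
\end{equation}
From it they determine the degrees in which $\gr_{11}H_c^\ast(\M_{2,n})$ is non-zero.

Less is known for $g\geq 3$. There are complete computations when $3g+2n\leq 29$ \cite{PW,Bu}, families of classes for $n=0$ \cite{PW}, and stable multiplicities when $r$ grows with $n$ \cite{FW}. Payne and Willwacher recently showed that the weight $11$ Euler characteristic is non-zero for $1\leq g\leq 2000$ and $3g+2n\geq 25$, with two exceptions \cite{PW2}. That result does not say which degrees carry the cohomology. The purpose of this article is to extend both \eqref{eq:CW} and its application to every genus.

\subsection{A tree model in every genus}

\begin{theorem}\label{thm:main}
Let $g\geq 2$ and $r\geq 1$. There are finite dimensional graded vector spaces $M_{g,r}(\lambda)$, independent of $n$ and zero when $\lambda$ has more than $g$ rows, and for each $n$ an $S_n$-equivariant quasi-isomorphism
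\[
B(g,n,r)\sim\Big(\bigoplus_{|\lambda|\leq n}\Sigma^{|\lambda|-2r}M_{g,r}(\lambda)\otimes\Omega(\sfC_{\lambda^\ast})(n),\ d_\Omega+d'\Big),
\]
where $d'$ strictly lowers $|\lambda|$ and strictly raises the degree in $M_{g,r}$. Moreover:
\begin{enumerate}
\item If $g=2$ and $r\geq 3$, then $M_{2,r}$ is concentrated in one degree, so $d'=0$, and the statement becomes \eqref{eq:CW}.
\item If $g\geq 3$ and $r\geq 4$, then $d'$ cannot be omitted. Let $n=r+5$ if $g=3$, and $n=g+r$ if $g\geq 4$. Then
\[
\dim H^\ast(B(g,n,r))<\sum_\lambda \dim M_{g,r}(\lambda)\cdot\dim\Phi[n,\lambda^\ast].
\]
\end{enumerate}
\end{theorem}

The space $M_{g,r}(\lambda)$ is the cohomology of an explicit finite complex of graphs without legs (Definition \ref{def:M}).

\subsection{Application to $\gr_{11}H_c^\ast(\M_{g,n})$}
For $2\leq m\leq n$, consider the Whitehouse module
\[
\sfW(n,m):=H_{2(n-m)}(F(\mathbb{R}^3,n-1))\otimes sgn_n,
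\]
and put $\sfW(n,m)=0$ for $m>n$. By \cite[Proposition 5.16]{GH}, for $m\geq 2$ the module $\Phi[n,(1^m)]$ is $\sfW(n,m)$ in degree $n-m$ and $\sfW(n,m+1)$ in degree $n-m-1$. Put $\nu_1=3$ and $\mathsf{A}_1=sgn_3$. For $h\geq 2$ put $\nu_h=h$, and let $\mathsf{A}_h$ be the trivial representation of $S_h$.

\begin{theorem}\label{thm:classes}
Let $g\geq 3$, $r\geq 4$ and $0\leq t\leq g-1$. Then $H^{n+2g-2-2r+t}(B(g,n,r))$ contains the $S_n$-representation
\[
\begin{cases}
\bigoplus_{i\geq g}\sfW(n,2i+r-t) & \text{if } t=0,1,\\[2pt]
\bigoplus_{i\geq g-t+1}\mathsf{A}_{t-1}\circ\sfW(n-\nu_{t-1},2i+r-3) & \text{if } 2\leq t\leq g-2,\\[2pt]
\mathsf{A}_{g-1}\circ\sfW(n-g+1,r-2) & \text{if } t=g-1.
\end{cases}
\]
\end{theorem}

For $r=11$ these are all of the degrees in which cohomology can occur.

\begin{corollary}\label{cor:range}
Let $g\geq 2$ and $n\geq 2g+11$. Then
\[
\gr_{11}H_c^j(\M_{g,n})\neq 0\iff 2g-2+n\leq j\leq 3g-3+n.
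\]
In each of these $g$ degrees the dimension is at least $2(n-2)!/(2g+9)!$.
\end{corollary}

The case $g=2$ is due to Carter and Ward. By Poincar\'e duality, the lowest degree gives $H^{4g-4+n}(\M_{g,n};\Q)\neq 0$. So for $n\geq 2g+11$ there is rational cohomology in the virtual cohomological dimension of the mapping class group. For $n=0,1$ there is none \cite{CFP,MSS}. In genus $3$, weight $0$ classes in this degree were found by computer for $n=8,9$ \cite{BCGY}.

\subsection{Connections and Future Directions}
Trading the legs of a graph for a coefficient system on its core is an idea of Turchin and Willwacher \cite{TW}. It was developed for $W_0H_c^\ast(\M_{g,n})$ in \cite{BCGY}, and the description of the coefficients by enveloping algebras goes back to work on higher Hochschild homology \cite{PV}. Section \ref{sec:model} adapts these ideas to marked graphs. Payne and Willwacher \cite{PW} built weight $11$ classes by joining weight $0$ classes to the distinguished vertex along marked edges, and our classes have the same shape. Lemma \ref{lem:blocks} is a variant of the familiar cancellation of bridges against cut vertices \cite{CGV}. The operator $D$ of Section \ref{sec:cocycles} was suggested by the depth-graded Ihara bracket \cite{Br}, though we use no results about that bracket.

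Some questions remain. We do not compute $M_{g,r}(\lambda)$ in closed form for $g\geq 3$. We do not claim that the bound $n\geq 2g+11$ is optimal. Finally, Theorem \ref{thm:main}(2) concerns the multiplicities $M_{g,r}(\lambda)$; it does not exclude an abstract isomorphism with other multiplicities.

\medskip
\noindent{\bf Notation:} We work over $\Q$ with cohomological grading, and $\Sigma^k$ raises degrees by $k$. The conjugate of a partition $\lambda$ is $\lambda^\ast$, its Schur functor is $\mathbb{S}_\lambda$, and $\circ$ is the induction product. The loop order of a graph is its first Betti number. For the complex $B(g,n,r)$ it is $h:=g-1$.

\section{Marked graphs, cores and Lie algebras}\label{sec:model}

In this section we replace $B(g,n,r)$ by a Chevalley--Eilenberg complex of a free Lie algebra.

\subsection{Recollection of $B(g,n,r)$}
A \emph{marked graph} is a connected graph with legs, a distinguished vertex $\ast$, and a set of marked flags at $\ast$. The other vertices are called \emph{neutral} and have valence at least $3$. An orientation is an ordering of the edges and markings, all of which are odd. Graphs with a tadpole at a neutral vertex are set to zero.

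The operator $\delta$ sums over the ways to split a vertex, placing the new edge first. At $\ast$ this means moving a set $S$ of at least two flags, at most one of them marked, to a new neutral vertex. A marking in $S$ passes to the new flag at $\ast$. The operator $\delta_\omega$ sums over the ways to erase a marking. The complex $B(g,n,r)$ is spanned by marked graphs of loop order $h$ with $n$ numbered legs, modulo those with fewer than $r$ markings. Its differential is $\delta+\delta_\omega$, and its degree is the number of edges minus the number of markings.

We treat all $n$ at once. Let $V$ be a finite dimensional vector space. Let $G_{h,k}(V)$ be spanned by marked graphs of loop order $h$ with exactly $k$ markings, whose legs are labeled multilinearly by $V$ and are also treated as odd. Give it the differential $\delta$ and the degree $\#\text{edges}+\#\text{markings}-\#\text{legs}$. Then
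\begin{equation}\label{eq:schur}
\Big(\bigoplus_{k\geq r}\Sigma^{2r-2k}G_{h,k}(V),\ \delta+\delta_\omega\Big)\cong\bigoplus_n\big(\Sigma^{2r-n}B(g,n,r)\otimes sgn_n\big)\otimes_{S_n}V^{\otimes n}.
\end{equation}
By Schur--Weyl duality, $GL(V)$-equivariant statements about the left side, for $\dim V\geq n$, are $S_n$-equivariant statements about $B(g,n,r)$. The filtrations below are finite for each fixed $n$.

\subsection{Cores}
A \emph{core} is a connected graph $\Gamma$ without legs, with a distinguished vertex $\ast$, whose other vertices have valence at least $3$. Tadpoles are allowed. Let $X_\Gamma$ be the set of flags at $\ast$. A \emph{block} of $\Gamma$ is the closure of a component of the space $\Gamma\setminus\ast$.

Let $\fa$ be a Lie algebra. Label each edge of $\Gamma$ by an element of $U(\fa)$. A label refers to a direction on the edge, and reversing the direction applies the antipode. For a flag $x$ and $u\in\fa$, let $u_x$ be left multiplication by $u$ on the label of the edge containing $x$, directed away from $x$. Let $\U(\Gamma)$ be the space of labelings, $U(\fa)^{\otimes E(\Gamma)}$, modulo the images of the operators
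\begin{equation}\label{eq:slide}
\sum_{x\text{ at }y}u_x\qquad (u\in\fa,\ y\text{ a neutral vertex}).
\end{equation}
These relations slide the labels off any spanning tree, so $\U(\Gamma)\cong U(\fa)^{\otimes h}$. The Poincar\'e--Birkhoff--Witt (PBW) filtration on $\U(\Gamma)$ has associated graded $\Sym(H^1(\Gamma)\otimes\fa)$. Hence, for any complement $Y$ to the coboundaries in $C^1(\Gamma)$, symmetrization is an isomorphism
\begin{equation}\label{eq:pbw}
\Sym(Y\otimes\fa)\stackrel{\cong}{\longrightarrow}\U(\Gamma).
\end{equation}
Let $u\in\fa$ act on $\U(\Gamma)$ by $\sum_{x\in X_\Gamma}u_x$. By \eqref{eq:slide} this is the adjoint action on all labels, so \eqref{eq:pbw} is $\fa$-equivariant.

\begin{definition}
Let $N(\fa)$ be the quotient of the $\fa$-module
\[
\bigoplus_{[\Gamma]}\big(\det E(\Gamma)\otimes\Lambda(\theta_x: x\in X_\Gamma)\otimes\U(\Gamma)\otimes\Sym\fa\big)_{\Aut\Gamma}
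\]
by the elements in which a neutral tadpole is labeled $1$. We say that $\theta_x$ \emph{marks} $x$, and we call the factors in $\Sym\fa$ \emph{hairs}. An element with $a$ marked flags has degree $|E(\Gamma)|+a$. The summand $N_{h,k}(\fa)$ consists of the elements of loop order $h$ with $a$ marked flags and $k-a$ hairs, for any $a$.

The differential is $d=\delta+\kappa$. Here $\delta$ splits vertices of the core as above and labels the new edge by $1$, while
\[
\kappa(z\cdot u_1\cdots u_j)=-\sum_{i=1}^j\sum_{x\in X_\Gamma}\theta_x\wedge(u_i)_xz\cdot u_1\cdots\widehat{u_i}\cdots u_j .
\]
\end{definition}

The operator $\delta$ respects \eqref{eq:slide}, because the two flags of an edge labeled $1$ contribute opposite terms. It also respects the condition on tadpoles. Indeed, separating the ends of a neutral tadpole labeled $1$ creates two parallel edges labeled $1$, and exchanging them is an odd symmetry. The identity $d^2=0$ will follow from Proposition \ref{prop:eta}, since every Lie algebra is a quotient of a free one.

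Write $C(\fa;Z)=\Lambda\fa\otimes Z$ for the Chevalley--Eilenberg complex of a dg module $Z$, with $\Lambda^s\fa$ in degree $-s$. On $C(\fa;N(\fa))$ put $\delta_\omega=\partial+\partial'$. Here $\partial=\sum_x\partial/\partial\theta_x$, and $\partial'$ sums over the ways to move one hair into $\Lambda\fa$.

\subsection{The comparison map}
From now on $L$ is the free Lie algebra on $V$.

A marked graph has a core, obtained by deleting the legs, repeatedly pruning univalent neutral vertices, and smoothing bivalent neutral vertices. To recover the graph, one attaches a set of rooted trees to each core vertex, and subdivides each core edge by a \emph{string} of vertices, each carrying a non-empty set of rooted trees. A single leg counts as a tree, and the trees at $\ast$ may be marked. Call the graph \emph{simple} if all vertices outside the core are trivalent and no tree is attached to a neutral core vertex.

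Define $\eta$ to be zero on graphs which are not simple. On a simple graph it is given by the following rules.
\begin{itemize}
\item Each tree is read as an element of $L$, with $[T_1,T_2]=e\wedge T_1\wedge T_2$ for a root edge $e$. Trees are odd.
\item A string oriented as $e_0\wedge T_1\wedge e_1\wedge\dots\wedge T_q\wedge e_q$ becomes an edge labeled $T_1\cdots T_q$. Reversing these $2q+1$ odd symbols gives the sign $(-1)^q$ of the antipode.
\item An unmarked tree at $\ast$ becomes a factor in $\Lambda L$, and a marked tree $\theta\wedge T$ becomes a hair.
\end{itemize}

\begin{proposition}\label{prop:eta}
The map $\eta\colon G_{h,k}(V)\to C(L;N_{h,k}(L))$ is a surjective quasi-isomorphism which commutes with $\delta_\omega$.
\end{proposition}

\begin{proof}
Surjectivity and compatibility with $\delta_\omega$ are clear. A graph has a neutral tadpole exactly when its core has one with an empty string. So we may check that $\eta$ is a chain map with tadpoles allowed, and then pass to quotients.

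Suppose $\gamma$ is simple. The simple terms of $\delta\gamma$ are of three kinds. Splitting a core vertex so as to create a core edge gives $\delta$. Joining an unmarked tree at $\ast$ to another tree or to a core flag gives the Chevalley--Eilenberg differential. Joining a marked tree to an unmarked core flag gives $\kappa$, the sign coming from $e\wedge\theta\wedge T=-\theta\wedge e\wedge T$.

Suppose $\gamma$ is not simple. Then $\delta\gamma$ has a simple term only if $\gamma$ has exactly one offending vertex, of one of three types. A $4$-valent vertex in a tree gives the Jacobi identity. A $4$-valent vertex on a string gives $T_1T_2-T_2T_1-[T_1,T_2]$. A neutral core vertex carrying one tree gives \eqref{eq:slide}. In each case $\eta\delta\gamma=0$.

Now filter the source by $|E(\Gamma)|+a-q$, where $\Gamma$ is the core, $a$ is the number of marked core flags and $q$ is the number of trees. Filter the target in the same way, with $q$ the total number of factors from $L$, using the PBW degree on $\U(\Gamma)$. The graded differential of the target is zero. That of the source splits vertices inside trees, splits a string vertex into two string vertices, and moves unmarked trees from a core vertex onto an adjacent edge. We may therefore fix the core and its marked flags, and work before taking coinvariants. The graded map is then the composite of three quasi-isomorphisms.

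First replace the complex of rooted trees by $L$. This is Koszul duality of the commutative and Lie operads \cite{LV}. Each core vertex now carries $\Lambda L$, and each core edge carries the cobar construction of the coalgebra $\Lambda L$.

Next replace each of these cobar constructions by $\Sym L$. After filtering by the number of trees at core vertices, this is Koszul duality of the exterior and symmetric algebras.

Apart from the hairs, what remains is the Koszul complex
\[
\Lambda(C^0(\Gamma)\otimes L)\otimes\Sym(C^1(\Gamma)\otimes L)
\]
of the cellular coboundary. It maps to $\Lambda L\otimes\Sym(H^1(\Gamma)\otimes L)$ by evaluation at $\ast$ and projection to $H^1$. This is a quasi-isomorphism because $C^\ast(\Gamma)\to\Q\oplus H^1(\Gamma)$ is one.

For a neutral tadpole of $\Gamma$ we must omit the empty string, and correspondingly the constants in $\Sym L$. A tadpole spans a direct summand of $C^\ast(\Gamma)$, so the argument is unaffected.
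\end{proof}

Thus the complex \eqref{eq:schur} is quasi-isomorphic to
\[
\cB_{g,r}:=\bigoplus_{k\geq r}\Sigma^{2r-2k}C(L;N_{h,k}(L)).
\]
Degree $2h+t$ of $\cB_{g,r}$ corresponds to degree $n+2g-2-2r+t$ of $B(g,n,r)$.

The same proof applies to trees with $m$ numbered markings, where only the first of the three steps is needed. These trees span $\Omega(\mathsf{Inj}_m)$, and $\sfC_\lambda=\mathsf{Inj}_m\otimes_{S_m}V_\lambda$ by definition \cite{CW}. Making the markings odd conjugates $\lambda$, so
\begin{equation}\label{eq:trees}
\bigoplus_n\big(\Sigma^{|\lambda|-n}\Omega(\sfC_{\lambda^\ast})(n)\otimes sgn_n\big)\otimes_{S_n}V^{\otimes n}\sim C(L;\mathbb{S}_\lambda L).
\end{equation}
In particular $H_s(L;\Sym^mL)$ corresponds to $\sfW(n,m+s)$ for $s=0,1$ and $m\geq 2$.

\subsection{Products}
Joining cores at $\ast$ and multiplying hairs makes $N(\fa)$ a graded commutative algebra. It is free on the hairs and the elements with a single block. Let $\Delta$ be the coproduct for which these generators are primitive. It is $\fa$-equivariant. Each term of $d$ or $\partial$ takes some blocks and hairs and produces a single block, so both operators are coderivations.

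Call an element \emph{fully marked} if every flag at $\ast$ is marked. On such elements $d$ only splits neutral vertices. Hence a product of fully marked cocycles is a cocycle.

\section{$\mathbf{FA}$-decomposition of $B(g,n,r)$}

In this section we prove Theorem \ref{thm:main}.

\subsection{The tree model}
Regard a vector space $A$ as an abelian Lie algebra. Then $\U(\Gamma)=\Sym(H^1(\Gamma)\otimes A)$. The action of $A$ on it is trivial, so $\partial$ anticommutes with $d$.

\begin{definition}\label{def:M}
Decompose the complex
\[
K(A):=\Big(\bigoplus_{k\geq r}\Sigma^{2r-2k}N_{h,k}(A),\ d+\partial\Big)=\bigoplus_\lambda K(\lambda)\otimes\mathbb{S}_\lambda A
\]
into Schur functors of $A$, and put $M_{g,r}(\lambda):=H^\ast(K(\lambda))$.
\end{definition}

There are finitely many cores of loop order $h$, so $K(\lambda)$ is finite dimensional. Each core contributes a subquotient of copies of $\Sym((H^1(\Gamma)\oplus\Q)\otimes A)$. By the Cauchy formula, $K(\lambda)=0$ when $\lambda$ has more than $g$ rows.

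Let $|L|$ be the vector space underlying $L$. Apply \eqref{eq:pbw} with $Y$ the orthogonal complement of the coboundaries. This choice is compatible with automorphisms and with the condition on tadpoles. It identifies
\[
\cB_{g,r}=\Lambda L\otimes K(|L|)=\bigoplus_\lambda K(\lambda)\otimes C(L;\mathbb{S}_\lambda L).
\]
The differential becomes $d_K+d_{\mathsf{CE}}+d''$, where $d''$ consists of $\partial'$ and the terms of $d$ of lower PBW degree. So $d''$ lowers $|\lambda|$ and does not lower the exterior degree $s$.

Contract each $K(\lambda)$ onto $M_{g,r}(\lambda)$. These contractions are compatible with $d_{\mathsf{CE}}$. The homological perturbation lemma therefore gives a model
\[
\bigoplus_\lambda M_{g,r}(\lambda)\otimes C(L;\mathbb{S}_\lambda L)
\]
whose differential is $d_{\mathsf{CE}}$ plus terms which lower $|\lambda|$ and do not lower $s$. Having total degree $1$, those terms raise the degree in $M_{g,r}$.

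Next contract each $C(L;\mathbb{S}_\lambda L)$ equivariantly onto its homology, and perturb again. The resulting differential $d'$ still lowers $|\lambda|$ and raises the degree in $M_{g,r}$. By \eqref{eq:trees} it acts on $\bigoplus_\lambda\Sigma^{|\lambda|-2r}M_{g,r}(\lambda)\otimes\Phi[n,\lambda^\ast]$. Finally, $\Omega(\sfC_{\lambda^\ast})(n)$ is the direct sum of $\Phi[n,\lambda^\ast]$ and an acyclic complex, on which we let $d'$ be zero. This proves the first assertion of Theorem \ref{thm:main}.

\subsection{Genus 2}
Since $\partial$ is exact, $K(A)$ is quasi-isomorphic to $N_{h,r}(A)/\partial N_{h,r+1}(A)$. For $h=1$ there are two cores. One is a tadpole at $\ast$. The other is the \emph{lollipop}, a neutral tadpole joined to $\ast$ by a stem. Taking the reflection of the tadpole into account, the quotient is the following complex in degrees $2$ and $3$:
\[
\Sym^{r-1}A\otimes\Sym^{\rm even}A\longrightarrow\big(\Sym^{r-1}A\otimes\Sym^{{\rm even},>0}A\big)\oplus\big(\Sym^{r-2}A\otimes\Sym^{\rm odd}A\big).
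\]
The three terms are the tadpole with one marking, the marked lollipop, and the tadpole with two markings.

The component $\delta$ is the projection to the first summand of the target. Its kernel is $\Sym^{r-1}A$, which $\kappa$ embeds in $\Sym^{r-2}A\otimes A$. So the cohomology lies in degree $3$ and equals
\[
\mathbb{S}_{(r-2,1)}A\oplus\bigoplus_{i\geq 1}\Sym^{r-2}A\otimes\Sym^{2i+1}A.
\]
This gives \eqref{eq:CW} and proves Theorem \ref{thm:main}(1).

\subsection{A functional in top degree}
Put $\Psi_1(A)=\Sym^3A$, and $\Psi_h(A)=\Lambda^hA$ for $h\geq 2$. Under the dictionary \eqref{eq:schur}, $\Psi_h$ corresponds to $\mathsf{A}_h$. The top degree of $N_{h,k}$ is at most $3h$, and the elements of degree $3h$ are the fully marked ones whose neutral vertices are trivalent. Write $O^\omega(f)$ for the lollipop with marked stem labeled $1$ and tadpole labeled $f$.

\begin{lemma}\label{lem:top}
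For $h\geq 1$ there are linear maps $\pi_h\colon N_{h,2}(A)\to\Psi_h(A)$ and $\pi'\colon N_{1,2}(A)\to\Sym^5A$, natural in $A$, with the following properties.
\begin{enumerate}
\item They are supported in top degree and vanish on boundaries.
\item There is a core $\Gamma_h$ with one block, no neutral tadpoles and $\ast$ bivalent, such that $\pi_h$ is surjective on the fully marked elements supported on $\Gamma_h$.
\item $\pi'(O^\omega(f)\cdot u)=\pm fu$ for $f\in\Sym^4A$ and $u\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define weight systems on connected trivalent graphs with legs labeled by $V$ and no distinguished vertex. Such graphs are oriented by ordering their edges and legs. Each weight system will vanish on graphs with a tadpole, on graphs containing a tree with at least two legs, and on IHX relations, meaning the sum of the three splittings of a $4$-valent vertex.

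For $h=1$ and $q\in\{3,5\}$, send the $q$-gon $e_1\wedge v_1\wedge\dots\wedge e_q\wedge v_q$ to $v_1\cdots v_q\in\Sym^qV$, and all other graphs to zero. A reflection acts on this orientation by $(-1)^{q+1}=1$, so the map is well defined. An IHX relation is sent to zero or to a commutator.

For $h\geq 2$, apply the rules defining $\eta$, with $L$ replaced by its abelianization $V$. This gives an element of $\det E(\Gamma)\otimes\Sym(H^1(\Gamma)\otimes V)$, where $\Gamma$ is a trivalent graph without legs. Project to the Cauchy summand
\[
\det E(\Gamma)\otimes\det H^1(\Gamma)\otimes\Lambda^hV.
\]
A tadpole with an empty string projects to zero, since its coefficient involves only a subspace of $H^1(\Gamma)$ of dimension $h-1$. As in Proposition \ref{prop:eta}, an IHX relation goes to zero or to an IHX relation among the graphs $\Gamma$.

The line $\det E(\Gamma)\otimes\det H^1(\Gamma)$ is Kontsevich's orientation. For trivalent graphs it is equivalent to a choice of cyclic orders at the vertices, and the relations above become the usual IHX relations for Jacobi diagrams \cite{Ko,CV}. We may thus compose with the $\mathfrak{so}_3$ weight system \cite{BN}. On the necklace of $h-1$ bigons, it takes the value $\pm3\cdot2^{h-1}\neq 0$.

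Now consider a graph of degree $3h$ in $G_{h,2}(V)$. Its vertex $\ast$ is bivalent, with both flags marked. Smooth $\ast$ by contracting an adjacent edge $f$, using the rule
\[
\theta_f\wedge f\wedge\theta'\wedge o\mapsto o,
\]
where $\theta_f$ is the marking on $f$ and $\theta'$ is the other marking. The result does not depend on the choice of $f$. Then apply one of the weight systems.

We claim that this kills boundaries. A graph of degree $3h-1$ has either one $4$-valent neutral vertex or one unmarked flag at $\ast$. In the first case its boundary smooths to an IHX relation. In the second case its boundary has two terms, which smooth to the same graph. Their signs are opposite, because
\[
f\wedge\theta_1\wedge\theta_2=-\theta_1\wedge f\wedge\theta_2=\theta_2\wedge f\wedge\theta_1.
\]

By Proposition \ref{prop:eta} we obtain maps on the degree $3h$ part of $N_{h,2}(L)$ which vanish on boundaries. They kill every element involving $[L,L]$, so they descend to $N_{h,2}(V)$. By naturality they extend to all vector spaces $A$. For (2), take $\Gamma_1$ to be the tadpole at $\ast$, and $\Gamma_h$ to be the necklace with $\ast$ placed on an edge. For (3), note that $O^\omega(f)\cdot u$ smooths to a pentagon.
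\end{proof}

Using (2) and symmetrization, choose a $GL(V)$-equivariant map
\[
c_h\colon\Psi_h(V)\to N_{h,2}(L)
\]
which lifts a section of $\pi_h$. We take its values to be fully marked elements on $\Gamma_h$ of PBW degree $\nu_h$. They are cocycles, since they have top degree.

\subsection{The twisting term in higher genus}
We now prove Theorem \ref{thm:main}(2). Let $h\geq 2$, $r\geq 4$ and $\nu=\nu_{h-1}$, so that $n=\nu+r+2$ in both cases of the statement. Filter $\cB_{g,r}$ by $|\lambda|$. The first page of the spectral sequence is $\bigoplus_\lambda M_{g,r}(\lambda)\otimes H_\ast(L;\mathbb{S}_\lambda L)$. To show that it does not degenerate, it suffices to find a boundary whose leading term is non-zero on this page.

Take independent vectors $u,v,w_1,\dots,w_\nu\in V$. Let $\chi\in\Psi_{h-1}(V)$ be the product of the $w_i$. Put $c=c_{h-1}(\chi)$, and fix a labeling of PBW degree $\nu$ representing it. For each vertex $y$ of $\Gamma_{h-1}$, including $\ast$, form $c_y$ by attaching at $y$ an unmarked stem labeled $1$ which ends in a tadpole labeled $v^4$. Put
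\[
\zeta=\sum_yc_y\cdot u^{r-2}\in N_{h,r}(L).
\]
This element has filtration degree $n$.

The terms of $\delta\zeta$ correspond to the flags of $\Gamma_{h-1}$: the stem is moved onto the edge containing the flag. The two flags of an edge give the same core with opposite orientations. Their coefficients have the same PBW symbol, because the stem is a bridge. So $\delta\zeta$ has filtration degree at most $n-1$, and it is supported on cores with one block.

Only $c_\ast$ has an unmarked flag at $\ast$. By \eqref{eq:slide},
\[
\kappa\zeta=\pm(r-2)\,c\cdot O^\omega([u,v^4])\cdot u^{r-3},
\]
which also has filtration degree at most $n-1$.

Consider the natural map
\[
\Pi=(\pi_{h-1}\otimes\pi'\otimes\mathrm{pr})\circ\Delta^{(2)}\colon N_{h,r}(A)\to\Psi_{h-1}(A)\otimes\Sym^5A\otimes\Sym^{r-4}A,
\]
where $\Delta^{(2)}$ is the iterated coproduct and $\mathrm{pr}$ is the projection to $N_{0,r-4}(A)$. It kills $d$-boundaries. It also kills the image of $\partial$, since it is supported on fully marked elements. So it is a chain map on $K(A)$. Taking $A=|L|$, it induces a map from the first page to the $L$-coinvariants of its target.

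The map $\Pi$ vanishes on cores with one block. It therefore sends the leading term of $d\zeta$ to a non-zero multiple of
\begin{equation}\label{eq:lead}
\chi\otimes[u,v]\,v^3u\otimes u^{r-4}.
\end{equation}
When $h=2$ the two blocks cannot be interchanged in this computation, since $\pi_1$ and $\pi'$ have different polynomial degrees.

It remains to see that \eqref{eq:lead} is non-zero in the coinvariants. Map $L$ to the product of $\mathfrak{sl}_2=\langle \mathsf{e},\mathsf{f},\mathsf{h}\rangle$ with an abelian Lie algebra $\langle z_0,z_2,\dots,z_\nu\rangle$ by
\[
u\mapsto\mathsf{e}+z_0,\qquad v\mapsto\mathsf{f}+z_0,\qquad w_1\mapsto\mathsf{h},\qquad w_i\mapsto z_i\quad(i\geq 2).
\]
View the three factors of \eqref{eq:lead} as symmetric or alternating tensors. Pair the first slots of the first two factors by the Killing form. Apply the coordinate $z_i^\ast$ to slot $i\geq 2$ of the first factor, and $z_0^\ast$ to all remaining slots. This functional is invariant. Its value on \eqref{eq:lead} is a non-zero multiple of the Killing pairing of $\mathsf{h}$ with itself. This completes the proof of Theorem \ref{thm:main}.\qed

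\section{(Non)vanishing of $\gr_{11}H_c^\ast(\M_{g,n})$}

In this section we prove Theorem \ref{thm:classes} and Corollary \ref{cor:range}. The proof has four steps:
\begin{enumerate}
\item Construct a family of cocycles of low degree in every loop order.
\item Pass to a complex from which most unmarked blocks have been removed.
\item Detect the cocycles there by a sum over planar trees.
\item Multiply by the classes $c_h$ to reach the remaining degrees.
\end{enumerate}

\subsection{A family of cocycles}\label{sec:cocycles}
For the moment consider all connected graphs without legs, with no distinguished vertex and no condition on valences. View $\Sym H^1(\Gamma)$ as the polynomial functions on the space $H_1(\Gamma)$ of flows. Let $\xi_e$ be the flow through an edge $e$, which is defined up to sign.

A \emph{cochain} $\phi$ assigns to each $\Gamma$ an element of $\det E(\Gamma)\otimes\Sym H^1(\Gamma)$, compatibly with isomorphisms. Put
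\[
(\delta\phi)(\Gamma)=\sum_e e\wedge\phi(\Gamma/e),\qquad
(D\phi)(\Gamma)=\sum_{\{e,f\}}(\xi_e^2-\xi_f^2)\,e\wedge f\wedge\phi(\Gamma/ef).
\]
The first sum runs over the edges which are not tadpoles. The second runs over unordered pairs of parallel edges which are not tadpoles, and $\Gamma/ef$ collapses both edges to a point. Polynomials are pulled back along the induced maps on $H_1$.

\begin{lemma}
$\delta D=D\delta$.
\end{lemma}

\begin{proof}
The terms of $(\delta D\phi)(\Gamma)$ are indexed by an edge $x$ and a pair $\{e,f\}$ which is parallel in $\Gamma/x$. The terms for which $e$ and $f$ are already parallel in $\Gamma$ add up to $(D\delta\phi)(\Gamma)$. In the other terms, $x,e,f$ form a triangle. Each triangle contributes $x\wedge e\wedge f\wedge\phi(\Gamma/xef)$ times
\[
(\xi_e^2-\xi_f^2)+(\xi_f^2-\xi_x^2)+(\xi_x^2-\xi_e^2)=0.\qedhere
\]
\end{proof}

Fix an even integer $b\geq 4$. Let $\phi_1$ take the value $e\otimes\xi_e^b$ on the graph consisting of one tadpole $e$, and zero on all other graphs. Put $\phi_h=D^{h-1}\phi_1$. It is supported on graphs of loop order $h$ with $2h-1$ edges, and its polynomial degree is $p=b+2h-2$. As $b$ varies, $p$ runs over the even integers $p\geq 2h+2$.

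\begin{lemma}\label{lem:support}
The cochain $\phi_h$ vanishes on any one-point union of two graphs which both have an edge. The cochain $\delta\phi_h$ vanishes on any graph without a univalent vertex.
\end{lemma}

\begin{proof}
The operator $D^{h-1}$ is a sum over sequences of collapses. In a one-point union, each collapse takes place on one side. Suppose a sequence collapses all the edges of one side. The last pair collapsed there is the whole of that side, so $\xi_e^2=\xi_f^2$ and the term vanishes. Only one edge survives in a term of $\phi_h$, so the first claim follows.

The cochain $\delta\phi_1$ vanishes on the bigon, so it is supported on the tadpole with one pendant edge. Consider a term of $\delta\phi_h=D^{h-1}\delta\phi_1$. The pendant edge comes from a bridge of $\Gamma$, and everything beyond that bridge is collapsed. By the previous paragraph, the term vanishes unless there are no edges beyond the bridge.
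\end{proof}

Now restrict to cores. For a one-dimensional Lie algebra $\Q v$ we have $\U(\Gamma)=\Sym H^1(\Gamma)$. Define
\[
\alpha=\sum_{[\Gamma]}\frac{1}{|\Aut\Gamma|}\,\phi_h(\Gamma)\in N_{h,0}(\Q v),\qquad\beta=\delta\alpha.
\]
This is the usual identification of invariants with coinvariants, under which the two meanings of $\delta$ agree. By Lemma \ref{lem:support}, $\alpha$ is supported on cores with one block, and $\beta$ on cores in which $\ast$ is univalent. Let $\beta^\omega=\theta_x\wedge\beta$, where $x$ is the unique flag at $\ast$. It is a fully marked cocycle of degree $2h+1$.

Any $v\in L$ gives a homomorphism $\Q v\to L$, and hence elements $\alpha(v)$, $\beta(v)$ and $\beta^\omega(v)$ of $N(L)$. They are homogeneous of degree $p$ in $v$. Polarization gives an $L$-equivariant map
\[
\iota_p\colon\Sym^{p+r-1}L\to N_{h,r}(L),\qquad v^{p+r-1}\mapsto\beta^\omega(v)\cdot v^{r-1},
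\]
whose values are fully marked cocycles. The next two subsections prove:

\begin{proposition}\label{prop:bottom}
Let $g\geq 3$ and $r\geq 2$. For $s=0,1$, the maps $\iota_p$ induce an injection
\[
\bigoplus_{p\geq 2g,\ p\text{ even}}H_s(L;\Sym^{p+r-1}L)\hookrightarrow H^{2h+1-s}(\cB_{g,r}).
\]
\end{proposition}

\subsection{Removing unmarked blocks}
Write $N_0=\bigoplus_{h\geq 0}N_{h,0}(L)$, and let $P\subset N_0$ be the subcomplex of elements with one block. Let $\tau\in P$ be the unmarked tadpole at $\ast$ labeled $1$. It is odd and $L$-invariant.

\begin{lemma}\label{lem:blocks}
We have $H^\ast(N_0)=\Q\oplus\Q\tau$ and $H^\ast(P)=\Q\tau$.
\end{lemma}

\begin{proof}
For $z\in N_0$ we have $\delta(\tau z)=-\tau\,\delta z$. Indeed, moving one end of $\tau$ creates parallel unmarked edges labeled $1$, and moving both ends creates a neutral tadpole labeled $1$. So $\tau N_0$ is a subcomplex, isomorphic to a shift of $N_0/\tau N_0$.

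In the quotient $N_0/\tau N_0$, every tadpole labeled $1$ is zero. In positive loop order, moving all the flags at $\ast$ to a new vertex is then an isomorphism from the elements with $|X_\Gamma|\geq 2$ to those with $|X_\Gamma|=1$. The latter form a subcomplex, and the quotient $N_0/\tau N_0$ is the cone of this isomorphism. Hence its cohomology is $\Q$, in loop order $0$. This proves the first claim.

Filtering $N_0$ by the number of blocks gives the associated graded $\Sym P$. In loop order $1$ we have $P=N_0$. In loop order $h\geq 2$, the complex $\Sym^{\geq 2}P$ involves only lower loop orders of $P$. It is acyclic by induction, because $\tau^2=0$. So $P$ is quasi-isomorphic to $N_0$ in loop order $h$, and hence acyclic there.
\end{proof}

Fix $h\geq 2$ and $k\geq 1$. Let $Q$ be the quotient of $N_{h,k}(L)$ by the elements with at least two marked flags. Let $Q'\subset Q$ be spanned by the elements $z$ and $\tau z$, where $z$ has one block, one marked flag and $k-1$ hairs. This is a dg submodule, since a splitting which involves $\tau$ and $z$ merges them into one block.

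\begin{lemma}\label{lem:Q}
The inclusion $Q'\subset Q$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The elements with one marked flag form a subcomplex of $Q$. The quotient is $N_{h,0}(L)\otimes\Sym^kL$, which is acyclic by Lemma \ref{lem:blocks}. Filter the subcomplex by the number of blocks. The associated graded is the loop order $h$ part of $P^\omega\otimes\Sym P\otimes\Sym^{k-1}L$, where $P^\omega$ is the complex of single blocks with one marked flag. For $Q'$ the factor $\Sym P$ is replaced by $\Q\oplus\Q\tau$. Now apply Lemma \ref{lem:blocks} again.
\end{proof}

\subsection{Detection by planar trees}
Let $T$ be a tree with a set $X$ of $h+1$ leaves and no bivalent vertices. Let $\Gamma_T$ be the core obtained by identifying all the leaves to $\ast$. Direct the leaf edges away from $\ast$. Sliding the labels off the internal edges gives
\[
\U(\Gamma_T)=U(L^X)/U(L^X)L_{\rm diag},
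\]
which does not depend on $T$. We use \eqref{eq:pbw} with $Y\subset\Q^X$ the vectors of sum zero. Flows on $\Gamma_T$ are the vectors $(\xi_x)_{x\in X}$ of sum zero.

Suppose $T$ is trivalent and planar. Choose an edge $e$ and direct the other edges away from it. At each vertex $y$, let $e_y',e_y''$ be the outgoing edges, listed in cyclic order after the incoming one. Put
\[
o(T)=e\wedge\bigwedge_y(e_y'\wedge e_y'').
\]
Moving $e$ across a vertex permutes three edges cyclically, so $o(T)$ does not depend on $e$.

A planar $4$-valent vertex with edges $e_1,e_2,e_3,e_4$ has two planar splittings, with new edge $f$. They contribute
\[
e_1\wedge f\wedge e_4\wedge e_2\wedge e_3\qquad\text{and}\qquad e_1\wedge e_2\wedge f\wedge e_3\wedge e_4
\]
to $o(T)$, and these are opposite.

Let $\xi^0=(1,2,-3,0,\dots,0)\in\Q^{h+1}$. For a trivalent tree $T$, an element $o\in\det E(T)$ and a polynomial $f$ on flows, define
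\[
\ell(T,o,f)=\sum_\sigma\frac{o}{o(T,\sigma)}\,f(\xi^0\circ\sigma^{-1}).
\]
The sum runs over the bijections $\sigma\colon\mathbb{Z}/(h+1)\to X$ for which $T$ has a planar embedding with its leaves in the cyclic order $\sigma$. This number is invariant under isomorphisms. By the sign computation above, $\ell$ vanishes on the sum of the three splittings of a tree with one $4$-valent vertex.

We define a map $\psi_p\colon Q'\to\Sym^{p+k}L$, supported on the cores $\Gamma_T$ with $T$ trivalent, and hence in degree $2h$. Given an element on $\Gamma_T$ with orientation $o$ and marked flag $x$, first apply
\begin{align*}
\U(\Gamma_T)\otimes\Sym^{k-1}L&\to\Sym^{p+1}(Y\otimes L)\otimes\Sym^{k-1}L\\
&\to\Sym^{p+1}Y\otimes\Sym^{p+k}L.
\end{align*}
The first arrow is projection using \eqref{eq:pbw}, and the second is multiplication. Then send $f\in\Sym^{p+1}Y$ to $\ell(T,o,\nabla_xf)$. Here $\nabla_x$ is the derivative along the flow $\epsilon_x-\frac{1}{h+1}\sum_{x'}\epsilon_{x'}$, and the $\epsilon_x$ are the basis vectors of $\Q^X$. The map $\psi_p$ is $L$-equivariant.

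\begin{lemma}
The map $\psi_p$ vanishes on boundaries.
\end{lemma}

\begin{proof}
A term on $\Gamma_T$ can only arise by splitting a core $\Gamma_T/e$. If $e$ is internal, that core comes from a tree with one $4$-valent vertex. Its three splittings have the same coefficient and marking, so they cancel under $\ell$.

If $e$ is a leaf edge, then $\Gamma_T/e$ has two blocks, so the element being split has the form $\tau z$. The resulting term has two leaf edges $x,x'$ which meet at a vertex and are both labeled $1$. Its coefficient therefore comes from the enveloping algebra of the subalgebra of $L^X$ on which the coordinates $x$ and $x'$ agree. This subalgebra is $(Y'\otimes L)\oplus L_{\rm diag}$, where $Y'\subset Y$ is defined by the same condition. By the PBW theorem the coefficient lies in $\Sym(Y'\otimes L)$.

Hence $f$ and its derivatives lie in $\Sym Y'$, and are fixed by the transposition of $x$ and $x'$. That transposition is an automorphism of $T$ which reverses $o$. So $\ell$ vanishes on the term.
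\end{proof}

\begin{lemma}\label{lem:value}
We have $\psi_p(\kappa(\alpha(v)v^k))=C\,v^{p+k}$ for a constant $C\neq 0$. The maps $\psi_{p'}$ with $p'\neq p$ vanish on this element.
\end{lemma}

\begin{proof}
We have $\kappa(\alpha v^k)=-k\sum_x\theta_x\wedge\xi_x\alpha\cdot v^{k-1}$. This lies in $Q'$ and has polynomial degree $p+1$, which gives the second claim. For $f$ homogeneous of degree $p$, Euler's identity gives $\sum_x\nabla_x(\xi_xf)=(h+p)f$. Therefore $C=\pm k(h+p)Z_h(\xi^0)$, where
\[
Z_h(\xi_0,\dots,\xi_h)=\sum_T\frac{\phi_h(\Gamma_T)}{o(T)}
\]
is a sum over the planar trivalent trees with leaves $0,\dots,h$ in cyclic order.

The parallel pairs in $\Gamma_T$ are the pairs of leaf edges $e_i,e_{i+1}$ which meet at a vertex. Collapsing such a pair gives $\Gamma_{T'}$ for a smaller planar tree $T'$, and $o(T)=e_i\wedge e_{i+1}\wedge o(T')$. So $Z_h$ is cyclically invariant, $Z_1(\xi,-\xi)=\xi^b$, and for $h\geq 2$
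\[
Z_h(\xi_0,\dots,\xi_h)=\sum_{i\in\mathbb{Z}/(h+1)}(\xi_i^2-\xi_{i+1}^2)\,Z_{h-1}(\dots,\xi_i+\xi_{i+1},\dots).
\]

For $h\geq 2$ we have $Z_h(\xi,-\xi,0,\dots,0)=0$, since the only two non-zero terms cancel. Now evaluate at $\xi^0$, for $h\geq 3$. The pairs $(1,2)$ and $(2,-3)$ contribute zero by the vanishing just noted, as do the pairs $(0,0)$. The pairs $(-3,0)$ and $(0,1)$ contribute $9-1=8$ times $Z_{h-1}(1,2,-3,0,\dots,0)$. Hence
\[
Z_h(\xi^0)=8^{h-2}Z_2(1,2,-3)=8^{h-2}\,(2^{b+3}-3^{b+1}-5),
\]
which is negative for $b\geq 4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bottom}]
Put $k=r-1$. Erasing a marking from the summand with exactly $r$ markings is a chain map $\delta_\omega\colon\cB_{g,r}\to C(L;N_{h,k}(L))$, because $\delta_\omega^2=0$. Consider the diagram
\[
\cB_{g,r}\stackrel{\delta_\omega}{\longrightarrow}C(L;Q)\stackrel{\sim}{\longleftarrow}C(L;Q')\stackrel{\psi_{p'}}{\longrightarrow}C(L;\Sym^{p'+k}L).
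\]
The middle arrow is a quasi-isomorphism by Lemma \ref{lem:Q}.

We compute the effect of this diagram on $\iota_p$, using $\delta_\omega=\partial+\partial'$. First,
\[
\partial\iota_p(v^{p+k})=\beta(v)v^k=d(\alpha(v)v^k)-\kappa(\alpha(v)v^k).
\]
The polarization of $v^{p+k}\mapsto\alpha(v)v^k$ is $L$-equivariant. So it defines a chain homotopy which removes the first term on the right. Second, $\partial'\iota_p$ takes values in $\Lambda L$ tensored with the degree $2h+1$ part of $Q'$, on which every $\psi_{p'}$ vanishes.

Thus $\delta_\omega\iota_p$ is homotopic to a map with values in $C(L;Q')$. By Lemma \ref{lem:value}, its composite with $\psi_{p'}$ is a non-zero scalar on each $H_s$ if $p'=p$, and is zero otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:classes}}
For $t=0,1$, apply Proposition \ref{prop:bottom} with $s=1-t$ and $p=2i$, and translate by \eqref{eq:trees}.

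For the other cases let $1\leq h_1\leq h$ and $h_2=h-h_1$. Precompose $\pi_{h_1}$ with the abelianization $N(L)\to N(V)$, and put
\[
\rho=(\pi_{h_1}\otimes\mathrm{id})\circ\Delta\colon N_{h,k}(L)\to\Psi_{h_1}(V)\otimes N_{h_2,k-2}(L).
\]
This is an $L$-equivariant chain map of degree $-3h_1$, where $L$ acts trivially on $\Psi_{h_1}(V)$. It commutes with $\partial$, since $\partial$ is a coderivation and $\pi_{h_1}\partial=0$. The induced map of Chevalley--Eilenberg complexes also commutes with $\partial'$. Choose $GL(V)$-equivariant sections of the projections $\Sym^mL\to H_0(L;\Sym^mL)$.

Suppose $2\leq t\leq g-2$. Take $h_1=t-1$, so that $h_2=g-t\geq 2$. Then $\rho$ induces a chain map
\[
\cB_{g,r}\to\Psi_{h_1}(V)\otimes\cB_{h_2+1,r-2}.
\]
Let $\chi\in\Psi_{h_1}(V)$ and $z\in\Sym^{p+r-3}L$, and form $\iota_p(z)\in N_{h_2,r-2}(L)$. The product $c_{h_1}(\chi)\cdot\iota_p(z)$ is a cocycle, as both factors are fully marked cocycles. Its degree is $3h_1+2h_2+1=2h+t$.

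The image of this product under $\rho$ is $\chi\otimes\iota_p(z)$. Indeed, the only other way to put loop order $h_1$ in the first factor of $\Delta$ uses the block of $\iota_p(z)$, and requires $h_1=h_2$. That block has degree $2h_2+1<3h_2$, so $\pi_{h_1}$ kills the term. Proposition \ref{prop:bottom} for $(h_2+1,r-2)$ now gives an injection
\[
\bigoplus_{p\geq 2h_2+2,\ p\text{ even}}\Psi_{h_1}(V)\otimes H_0(L;\Sym^{p+r-3}L)\hookrightarrow H^{2h+t}(\cB_{g,r}).
\]
This is the second case of the theorem.

Suppose finally that $t=g-1$, and take $h_1=h$. Apply $\rho$ to the summand of $\cB_{g,r}$ with $k=r$ and $s=0$, and project to $\Psi_h(V)\otimes H_0(L;\Sym^{r-2}L)$. This kills all boundaries; note that the image of $\partial'$ has $s\geq 1$. It sends the cocycle $c_h(\chi)\cdot z$, of degree $3h$, to $\chi\otimes[z]$. This is the third case.\qed

\subsection{Proof of Corollary \ref{cor:range}}
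Harer \cite{Ha} showed that for $g,n\geq 1$ the mapping class group has virtual cohomological dimension $4g-4+n$. By Poincar\'e duality, $H_c^j(\M_{g,n};\Q)=0$ for $j<2g-2+n$, in every weight.

A generator of $B(g,n,11)$ has at least $11$ flags at $\ast$, and hence at most $3h+n-11$ edges. So its degree is at most $3h+n-22$. By \eqref{eq:PW}, $\gr_{11}H_c^j(\M_{g,n})=0$ for $j>3g-3+n$.

Let $g\geq 3$ and $j=2g-2+n+t$ with $0\leq t\leq g-1$. Take $r=11$ in Theorem \ref{thm:classes}, and consider the first summand in the relevant case. It is induced from $\sfW(n-\nu,m)$ and a one-dimensional representation of $S_\nu$, for some $\nu\geq 0$ and $m\geq 2$ with $\nu+m\leq 2g+11\leq n$.

The Poincar\'e polynomial of $F(\mathbb{R}^3,n-1)$ is $\prod_{i=1}^{n-2}(1+iq^2)$. Hence $\dim\sfW(n,m)\geq(n-2)!/(m-2)!$ for $2\leq m\leq n$. The summand therefore has dimension at least
\[
\binom{n}{\nu}\frac{(n-\nu-2)!}{(m-2)!}\geq\frac{(n-2)!}{\nu!\,(m-2)!}\geq\frac{(n-2)!}{(2g+9)!}.
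\]
Now apply \eqref{eq:PW}. For $g=2$ the same estimate applies to the summands $\sfW(n,13)$ and $\sfW(n,12)$ which \eqref{eq:CW} provides in degrees $n+2$ and $n+3$.\qed

\end{document}
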